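\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\sH}{\mathsf H}
\newcommand{\bH}{\overline{\mathsf H}}
\newcommand{\sP}{\mathsf P}
\newcommand{\pp}{\mathsf p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title[Spectral convergence in $L^\infty$]{A short proof of the $L^\infty$ spectral convergence of the kernel normalized graph Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunson, Wu and Wu proved that the eigenpairs of the kernel normalized graph Laplacian of a random sample from a closed manifold converge to those of the Laplace--Beltrami operator, with a rate in $L^\infty$. We give a short proof of their theorem. The graph is turned into a step kernel on the manifold, and its difference from the heat kernel is bounded pointwise by a small multiple of another heat kernel. The eigenvalues are then controlled by the min--max principle, and the eigenvectors by positivity. The only probabilistic tool is Chernoff's inequality. The proof gives better rates from fewer samples, allows repeated eigenvalues, and also yields their heat kernel reconstruction theorem.
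\end{abstract}

\maketitle

\section{Introduction}

The graph Laplacian (GL) of a point cloud underlies many methods of data analysis, the diffusion map \cite{CL} among them. When the points are drawn from a manifold, its eigenvectors serve as substitutes for the eigenfunctions of the Laplace--Beltrami operator, and one wants to know how accurate they are at each data point.

We recall the related results. Pointwise convergence of the GL on smooth test functions is studied in \cite{CL,Singer}. Spectral convergence for the Gaussian kernel and uniform sampling goes back to \cite{BN}. For compactly supported kernels, $L^2$ rates are obtained by variational methods in \cite{BIK,GGHS,CG}. For the Gaussian kernel, $L^2$ rates appear in \cite{CW22}, which covers the kernel normalized GL, and in \cite{Wahl,BP}, which assume uniform sampling. Less is known in $L^\infty$. The paper \cite{WR} treats flat tori, and \cite{CGL} treats the unnormalized GL with a compactly supported kernel by a coupling of random walks. The recent work \cite{CW26} approximates the heat semigroup in $L^\infty$, one test function at a time.

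The theorem considered here is due to Dunson, Wu and Wu \cite[Theorem 2]{DWW}. It concerns the kernel normalized Gaussian GL, a general closed manifold and a non-uniform density, and it is explicit in the number of eigenpairs recovered. Their proof passes through a continuum integral operator. It uses Sobolev embeddings and derivative estimates for the heat kernel on one side of this operator. On the other side it uses entropy bounds, collectively compact convergence and the Nystr\"om extension.

Our proof needs none of these, and it does not use the pointwise convergence of the GL. We give each sample point a small cell of the manifold, which turns the transition matrix into a Markov kernel $T$ on the manifold. If $\epsilon$ is the bandwidth and $\sH_t$ is the heat kernel, we show that
\begin{equation}\label{idea}
|T(x,y)-\sH_{\epsilon^2}(x,y)|\le C\epsilon^2\,\sH_{\beta\epsilon^2}(x,y)\qquad\text{for all }x,y,
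\end{equation}
where $C$ and $\beta$ are constants. Since the majorant is itself a heat kernel, this one inequality can be inserted in a Dirichlet form, which gives the eigenvalues, and it can be raised to a high power, which gives the $L^\infty$ bound.

Several ingredients are borrowed. Step functions and the min--max principle are used in \cite{BIK,GGHS}, and the partition in Lemma \ref{cells} is essentially the cell counting construction of \cite{CG}. The Gaussian kernel is compared with the heat kernel in \cite{BN,DWW,CW22,Wahl,CW26}; in particular \cite{CW26} has a one-step estimate for Lipschitz functions close to our \eqref{onestep}. The identity \eqref{huisken} is the computation behind Huisken's monotonicity formula \cite{Huisken}. Upgrading an $L^2$ rate by a regularity estimate for the error is the strategy of \cite{CGL}; the estimate we use is the classical $L^2\to L^\infty$ smoothing of heat semigroups \cite{Davies}. What we add is the form \eqref{idea} of the comparison, and the observation that it suffices for the whole theorem.

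Section 2 recalls the heat kernel, and Section 3 defines the GL and states the results. Section 4 contains three deterministic lemmas. The spectral convergence is proved in Section 5 and the heat kernel reconstruction in Section 6. We write $|U|$ for the volume of a set $U\subset M$, $\|\cdot\|_2$ for the norm of $L^2(M)$, and $\|\cdot\|_\infty$ for the supremum norm.

\section{Background on the heat kernel}

Let $M\subset\mathbb R^D$ be a smooth, closed, connected submanifold of dimension $d$, with geodesic distance $d_g$ and volume measure $dy$. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$, with orthonormal eigenfunctions $\phi_i$. The heat kernel
\[
\sH_t(x,y)=\sum_{i\ge0}e^{-\lambda_it}\phi_i(x)\phi_i(y)
\]
is positive and symmetric, and it satisfies $\int\sH_t(x,y)\,dy=1$ and $\sH_s\sH_t=\sH_{s+t}$. We use the same letter for a kernel and its integral operator.

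We quote two classical estimates. The first is the Li--Yau bound \cite{LY}, \cite[Chapter 5]{SC}: for $0<t\le1$ and $x,y\in M$,
\begin{equation}\label{LiYau}
C_1^{-1}t^{-d/2}e^{-C_1d_g(x,y)^2/t}\le\sH_t(x,y)\le C_1t^{-d/2}e^{-d_g(x,y)^2/(C_1t)},
\end{equation}
where $C_1$ depends on $d$, the curvature and the injectivity radius. With the semigroup property it gives
\begin{equation}\label{sup}
\sH_t(x,y)\le C_1(1+t^{-d/2})\qquad\text{for all }t>0.
\end{equation}
The second, used only in Section 6, is Gromov's bound (see \cite{HKP})
\begin{equation}\label{gromov}
\lambda_k\ge c_0k^{2/d}\qquad\text{for all }k\ge1,
\end{equation}
where $c_0>0$ depends on $d$, the diameter and a lower bound for the Ricci curvature.

\section{The graph Laplacian and the main results}

\subsection{The graph Laplacian}

\begin{assumption}\label{ass}
The points $x_1,\dots,x_n$, $n\ge2$, are independent samples from $d\sP=\pp\,dy$, where $\pp$ is a smooth probability density on $M$ with $\pp\ge\pp_m>0$.
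\end{assumption}

For a bandwidth $\epsilon>0$, set
\[
k_{ij}=e^{-|x_i-x_j|^2/(4\epsilon^2)},\qquad q_i=\sum_jk_{ij},\qquad W_{ij}=\frac{k_{ij}}{q_iq_j}.
\]
Let $\mathsf D$ be the diagonal matrix of the row sums of $W$. The transition matrix is $A=\mathsf D^{-1}W$, and the \emph{kernel normalized GL} is $L=(A-I)/\epsilon^2$. The Gaussian kernel is positive semidefinite, so the eigenvalues of $-L$ satisfy
\[
0=\mu_0\le\mu_1\le\dots\le\mu_{n-1}\le\epsilon^{-2}.
\]
Let $v_0,\dots,v_{n-1}$ be corresponding eigenvectors, orthogonal for the inner product given by $\mathsf D$. As in \cite{DWW}, they are normalized by
\begin{equation}\label{norm}
\omega_d\,\epsilon^d\sum_{j=1}^n\frac{v_i(j)^2}{\mathsf N(j)}=1,\qquad \mathsf N(j)=\#\{k:|x_k-x_j|<\epsilon\},
\end{equation}
where $\omega_d=|S^{d-1}|/d$ is the volume of the unit ball of $\mathbb R^d$.

\subsection{Spectral convergence and heat kernel reconstruction}

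The positive constants $c$, $C$, $\mathcal K_1$ and those implied by $O(\cdot)$ depend only on $d$, $\pp_m$, $\|\pp\|_{C^2}$ and the geometry of $M\subset\mathbb R^D$. The geometry enters through the volume, the injectivity radius, bounds for the curvature and the second fundamental form, and the distortion $\sup_{x\ne y}d_g(x,y)/|x-y|$. The values of $c$ and $C$ may change from line to line. Put
\[
\Lambda_i=1+\lambda_i,\qquad\gamma_i=\min\big(1,\operatorname{dist}(\lambda_i,\sigma(-\Delta)\setminus\{\lambda_i\})\big).
\]
The following estimate is what we prove directly.

\begin{theorem}\label{thm1}
Under Assumption \ref{ass}, suppose that $\epsilon\le c$ and $n\epsilon^{3d+4}\ge C\log n$. With probability greater than $1-n^{-2}$, the following holds for every $i$ with $\epsilon^2\Lambda_i\le c$. We have $i<n$ and
\[
|\mu_i-\lambda_i|\le C\epsilon^2\lambda_i\Lambda_i,
\]
and there is an eigenfunction $\varphi_i$ of $-\Delta$, with eigenvalue $\lambda_i$ and $\|\varphi_i\|_2=1$, such that
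\[
\max_j|v_i(j)-\varphi_i(x_j)|\le C\epsilon\,\Lambda_i^{(d+2)/4}/\gamma_i .
\]
\end{theorem}

It implies the theorem of Dunson, Wu and Wu. For $K\ge1$, let $\mathsf\Gamma_K=\min_{1\le i\le K}\operatorname{dist}(\lambda_i,\sigma(-\Delta)\setminus\{\lambda_i\})$.

\begin{theorem}[Spectral convergence]\label{thm2}
Under Assumption \ref{ass}, suppose that the eigenvalues of $\Delta$ are simple. Let $K\ge1$ and
\begin{equation}\label{cond}
\Big(\frac{\log n}{n}\Big)^{\frac1{4d+8}}\le\epsilon\le\mathcal K_1\bigg(\frac{\min(\mathsf\Gamma_K,1)}{2+\lambda_K^{d/2+5}}\bigg)^2 .
\end{equation}
With probability greater than $1-n^{-2}$, there are signs $a_i\in\{1,-1\}$ such that for all $0\le i<K$,
\[
|\mu_i-\lambda_i|\le\epsilon^{3/2},\qquad\max_j|a_iv_i(j)-\phi_i(x_j)|\le\epsilon^{1/2}.
\]
\end{theorem}

This is \cite[Theorem 2]{DWW} with their constants $\Omega_1=\Omega_2=1$ and $\mathcal K_2=2$. Two further hypotheses made there are not needed: the bound $\epsilon\le\mathcal K_1(\mathcal K_3+\lambda_K^{(5d+7)/4})^{-2}$, and, for the eigenvalues, the stronger requirement $\epsilon\ge(\log n/n)^{1/(4d+13)}$.

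\begin{remark}
The distortion is finite for every closed embedded manifold, so it adds no hypothesis. It is not named in \cite{DWW}, but it enters there when geodesic and Euclidean distances are compared at small scales. Some such dependence is inherent in the problem. If two sheets of $M$ nearly touch in $\mathbb R^D$, the corresponding rows of $A$ nearly coincide, whatever the local geometry is.
\end{remark}

The heat kernel estimator of \cite{DWW} is the matrix $\sH^{(K)}_{\epsilon,t}=\sum_{i<K}e^{-\mu_it}v_iv_i^\top$. The next statement contains \cite[Theorem 3]{DWW}. Simplicity of the eigenvalues is not assumed.

\begin{theorem}[Heat kernel reconstruction]\label{thm3}
Under Assumption \ref{ass}, let $K\ge2$. Suppose that \eqref{cond} holds and that
\[
\epsilon\le\frac{c_0^{(d-1)/2}}{K^4\lambda_K^{(d-1)/2}},\qquad t\ge\max\Big(1,\frac8{c_0}\Big)\frac{\log K}{K^{2/d}},
\]
with $c_0$ as in \eqref{gromov}. With probability greater than $1-n^{-2}$,
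\[
\max_{j,k}\big|\sH^{(K)}_{\epsilon,t}(j,k)-\sH_t(x_j,x_k)\big|<\frac{\Omega}{K}(t+1)e^{-c_0t/4}+\epsilon,
\]
where $\Omega$ depends only on $d$, the curvature and the injectivity radius.
\end{theorem}

The case $K=1$ has to be excluded, since it would allow $t\to0$, where $\sH_t(x,x)$ is unbounded.

\section{Some general facts}

From now on $h=\epsilon^2$ and $\epsilon\le c$. The first two lemmas are standard.

\begin{lemma}\label{geom}
Let $x,y\in M$ and $z=x-y$, and let $z^\perp$ be the component of $z$ normal to $M$ at $x$. Then $|z^\perp|\le C|z|^2$. Moreover, for $0<r\le c$,
\[
\sP\{y:|y-x|<r\}=\omega_dr^d\,\pp(x)\,(1+O(r^2)).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit speed minimizing geodesic from $x$ to $y$. Its length is $s=d_g(x,y)\le C|z|$, and $|\xi''|$ is bounded by the second fundamental form. Taylor's formula gives $|z^\perp|\le Cs^2\le C|z|^2$.

Next, $\langle\xi'(\tau),\xi'(0)\rangle=1-\frac12|\xi'(\tau)-\xi'(0)|^2\ge1-C\tau^2$. Integrating, we get $|z|\le s\le|z|+C|z|^3$. Hence $\{y:|y-x|<r\}$ lies between the geodesic balls of radii $r$ and $r+Cr^3$. In normal coordinates $w$ at $x$, the density of $\sP$ is $\pp(x)+\langle\nabla\pp(x),w\rangle+O(|w|^2)$, and the linear term integrates to zero over these balls.
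\end{proof}

\begin{lemma}\label{eig}
If $-\Delta\varphi=\lambda\varphi$, $\|\varphi\|_2=1$ and $\Lambda=1+\lambda$, then
\[
\Lambda^{1/2}\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le C\Lambda^{(d+2)/4}.
\]
\end{lemma}

\begin{proof}
By Bochner's formula, $f=\Lambda\varphi^2+|\nabla\varphi|^2$ satisfies $\Delta f\ge-C\Lambda f$. So $e^{C\Lambda t}\sH_tf$ is nondecreasing in $t$. Taking $t=1/\Lambda$ and using \eqref{sup}, we get $f\le C\Lambda^{d/2}\int f\le C\Lambda^{d/2+1}$.
\end{proof}

For $z\in\mathbb R^D$, let $G_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/(4t)}$. We also regard $G_t$ as the kernel $G_t(x-y)$ on $M\times M$. Since $|x-y|\le d_g(x,y)\le C|x-y|$, the bound \eqref{LiYau} provides a constant $b\ge2$ such that
\begin{equation}\label{GH}
\sH_t\le CG_{bt}\quad\text{and}\quad G_t\le C\sH_{bt}\qquad\text{for }0<bt\le1.
\end{equation}
Put $\beta=2b^3$ and $\bH=\sH_{\beta h}$. As $G_s\le(t/s)^{d/2}G_t$ for $s\le t$, we have
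\begin{equation}\label{dom}
G_s+\sH_s\le CG_{2b^2h}\le C\bH\qquad\text{for }h\le s\le2bh.
\end{equation}
Also, \eqref{GH} and $|z|^2G_t\le CtG_{2t}$ give $d_g^2\,\bH\le Ch\,\sH_{2b^2\beta h}$, so
\begin{equation}\label{moment}
\int\bH(x,y)\,d_g(x,y)^2\,dy\le Ch.
\end{equation}

\begin{lemma}\label{kernel}
If $x,y,x',y'\in M$ satisfy $|x-x'|\le\epsilon^3$ and $|y-y'|\le\epsilon^3$, then
\[
|G_h(x'-y')-\sH_h(x,y)|\le Ch\,\bH(x,y).
\]
\end{lemma}

\begin{proof}
Fix $y$, and let $\Delta$ act on $x$. Write $z=x-y$. We have $\nabla|z|^2=2(z-z^\perp)$ and $\Delta|z|^2=2d+2\langle\mathbf m,z^\perp\rangle$, where $\mathbf m$ is the trace of the second fundamental form at $x$. Therefore
\begin{equation}\label{huisken}
R_s:=(\partial_s-\Delta)G_s=\Big(\frac{|z^\perp|^2}{4s^2}+\frac{\langle\mathbf m,z^\perp\rangle}{2s}\Big)G_s .
\end{equation}
By Lemma \ref{geom} and \eqref{GH}, for $0<s\le h$,
\[
|R_s|\le C\Big(\frac{|z|^4}{s^2}+\frac{|z|^2}{s}\Big)G_s\le CG_{2s}\le C\sH_{2bs}.
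\]
The measure $G_s(x-y)\,dx$ tends weakly to $\delta_y$ as $s\to0$. Thus Duhamel's formula and \eqref{dom} give
\[
|G_h-\sH_h|=\Big|\int_0^h\sH_{h-s}R_s\,ds\Big|\le C\int_0^h\sH_{h+(2b-1)s}\,ds\le Ch\,\bH .
\]
It remains to move the points. For $|w|\le2\epsilon^3$ we have $|z+w|^2\ge|z|^2/2-|w|^2$, so the gradient of $G_h$ in $\mathbb R^D$ satisfies
\[
|\nabla G_h(z+w)|\le C\epsilon^{-1}G_{2h}(z+w)\le C\epsilon^{-1}G_{4h}(z).
\]
By the mean value theorem and \eqref{dom}, $|G_h(x'-y')-G_h(z)|\le ChG_{4h}(z)\le Ch\bH(x,y)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{A cell for each sample point}

The next lemma is the only place where randomness is used.

\begin{lemma}\label{cells}
If $n\epsilon^{3d+4}\ge C\log n$, then with probability greater than $1-n^{-2}$ there is a Borel partition $M=U_1\cup\dots\cup U_n$ such that for all $j$,
\[
x_j\in U_j,\qquad\operatorname{diam}U_j\le\epsilon^3,\qquad n\sP(U_j)=1+O(h).
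\]
\end{lemma}

\begin{proof}
Let $V_a$ be the Voronoi cells, for $d_g$, of a fixed maximal $(\epsilon^3/2)$-separated subset of $M$. Each has diameter at most $\epsilon^3$ and contains a geodesic ball of radius $\epsilon^3/4$. Hence $h^2n\sP(V_a)\ge cn\epsilon^{3d+4}\ge15\log n$. In particular there are at most $n$ cells. By Chernoff's inequality, the number $n_a$ of samples in $V_a$ satisfies
\[
\Pr\big\{|n_a-n\sP(V_a)|>h\,n\sP(V_a)\big\}\le2e^{-h^2n\sP(V_a)/3}\le2n^{-5}.
\]
With probability at least $1-2n^{-4}>1-n^{-2}$, none of these events occurs and the samples are distinct. Then split each $V_a$ into $n_a$ Borel sets of equal $\sP$-measure, each containing one sample.
\end{proof}

We fix such a partition for the rest of the paper.

\subsection{The graph as a kernel on the manifold}

For $x\in U_i$ and $y\in U_j$, define
\[
S(x,y)=(4\pi h)^{d/2}\frac{W_{ij}}{|U_i||U_j|},\qquad\rho(x)=\int S(x,y)\,dy,\qquad T(x,y)=\frac{S(x,y)}{\rho(x)}.
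\]
Then $\rho=(4\pi h)^{d/2}\mathsf D_{ii}/|U_i|$ on $U_i$, and $T(x,y)=A_{ij}/|U_j|$. So $T$ is a Markov operator which averages a function over each cell and then applies $A$. It is self-adjoint on $L^2(\rho\,dy)$ because $S$ is symmetric. It acts as $A$ on the functions that are constant on each cell, and it vanishes on their orthogonal complement.

Consequently the eigenvalues of $\cL:=(I-T)/h$ are $\mu_0,\dots,\mu_{n-1}$, followed by $\mu_i:=1/h$ for $i\ge n$. For $i<n$, the step function $\psi_i$ equal to $v_i(j)$ on $U_j$ satisfies $\cL\psi_i=\mu_i\psi_i$.

\begin{proposition}\label{compare}
We have $\rho=1+O(h)$, $\|\psi_i\|_2=1+O(h)$ for all $i<n$, and
\begin{equation}\label{key}
|S-\sH_h|+|T-\sH_h|\le Ch\,\bH\qquad\text{on }M\times M.
\end{equation}
\end{proposition}

\begin{proof}
We first show that $q_i$ and $\mathsf N(i)$ both measure the volume of $U_i$. By Lemmas \ref{cells} and \ref{kernel},
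\[
\frac{q_i}{n(4\pi h)^{d/2}}=(1+O(h))\sum_j\int_{U_j}G_h(x_i-x_j)\,\pp(y)\,dy=\sH_h\pp(x_i)+O(h).
\]
This equals $(1+O(h))\pp(x_i)$, since $\|\sH_h\pp-\pp\|_\infty\le h\|\Delta\pp\|_\infty$.

The union of the cells $U_j$ with $|x_j-x_i|<\epsilon$ lies between the sets $\{y:|y-x_i|<\epsilon\pm\epsilon^3\}$. So Lemmas \ref{cells} and \ref{geom} give $\mathsf N(i)=(1+O(h))\,n\omega_d\epsilon^d\pp(x_i)$. Finally, $n\pp(x_i)|U_i|=1+O(h)$ by Lemma \ref{cells}. Together these give
\begin{equation}\label{volume}
|U_i|=(1+O(h))\frac{(4\pi h)^{d/2}}{q_i}=(1+O(h))\frac{\omega_d\epsilon^d}{\mathsf N(i)}.
\end{equation}

The second expression and \eqref{norm} give $\|\psi_i\|_2=1+O(h)$. The first gives $S(x,y)=(1+O(h))G_h(x_i-x_j)$ on $U_i\times U_j$. By Lemma \ref{kernel} and $\sH_h\le C\bH$, it follows that $|S-\sH_h|\le Ch\bH$. Integrating in $y$ gives $\rho=1+O(h)$, and the bound for $T=S/\rho$ follows.
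\end{proof}

\subsection{Convergence of the eigenvalues}

We compare $\cL$ with $\cL_0:=(I-\sH_h)/h$. The latter has eigenfunctions $\phi_i$ and eigenvalues $\ell_i=(1-e^{-h\lambda_i})/h$. For a symmetric kernel $F$, let
\[
\cE_F(f)=\frac12\iint F(x,y)\,(f(x)-f(y))^2\,dx\,dy .
\]
We have $\cE_{\sH_t}(f)=\sum_k(1-e^{-\lambda_kt})\langle f,\phi_k\rangle^2$, and $1-e^{-\beta s}\le\beta(1-e^{-s})$ for $s\ge0$. With \eqref{key}, this gives
\begin{equation}\label{forms}
\cE_{\bH}(f)\le\beta\,\cE_{\sH_h}(f),\qquad\cE_S(f)=(1+O(h))\,\cE_{\sH_h}(f),
\end{equation}
uniformly in $f\in L^2(M)$.

The Rayleigh quotients of $\cL$ and $\cL_0$ are $\cE_S(f)/(h\int f^2\rho)$ and $\cE_{\sH_h}(f)/(h\int f^2)$. They agree up to a factor $1+O(h)$, so the min--max principle yields
\begin{equation}\label{values}
\mu_i=(1+O(h))\,\ell_i\qquad\text{for all }i\ge0 .
\end{equation}
Since $0\le\lambda_i-\ell_i\le h\lambda_i^2/2$, we obtain $|\mu_i-\lambda_i|\le Ch\lambda_i\Lambda_i$. If $h\Lambda_i\le c$, then
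\begin{equation}\label{rough}
\lambda_i/2\le\mu_i\le2\lambda_i\le1/(2h),
\end{equation}
and in particular $i<n$. This proves the first part of Theorem \ref{thm1}.

\subsection{Convergence of the eigenvectors}

Fix $i$ with $h\Lambda_i\le c$, and drop the index $i$. By \eqref{values}, $|\mu-\ell|\le Ch\Lambda\le C\epsilon\Lambda^{1/2}$. As $T$ and $\sH_h$ both preserve constants,
\[
(\cL_0-\cL)f(x)=\frac1h\int(T-\sH_h)(x,y)\,(f(y)-f(x))\,dy.
\]
Hence, by \eqref{key} and the Cauchy--Schwarz inequality,
\begin{equation}\label{onestep}
|(\cL_0-\cL)f(x)|^2\le C\int\bH(x,y)\,(f(y)-f(x))^2\,dy .
\end{equation}
We apply this inequality once to $\psi$ and once to an eigenfunction of $\Delta$.

\medskip
\noindent\textbf{Step 1, the $L^2$ bound.}
Integrate \eqref{onestep} with $f=\psi$, and use \eqref{forms}:
\[
\|(\cL_0-\cL)\psi\|_2^2\le C\cE_{\bH}(\psi)\le C\cE_S(\psi)=Ch\mu\int\psi^2\rho\le Ch\Lambda .
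\]
Since $\cL\psi=\mu\psi$, it follows that $\|(\cL_0-\ell)\psi\|_2\le C\epsilon\Lambda^{1/2}$.

The increasing function $s\mapsto(1-e^{-hs})/h$ has derivative at least $1/e$ on $[0,\Lambda]$. So $|\ell_k-\ell|\ge\gamma/e$ whenever $\lambda_k\ne\lambda$. Write the orthogonal projection of $\psi$ onto the $\lambda$-eigenspace of $-\Delta$ as $\alpha\varphi$, where $\alpha\ge0$ and $\varphi$ is an eigenfunction with $\|\varphi\|_2=1$. Expanding $\psi$ in the $\phi_k$ gives $\|\psi-\alpha\varphi\|_2\le C\epsilon\Lambda^{1/2}/\gamma$. Also $|\alpha-1|\le\|\psi-\alpha\varphi\|_2+Ch$, because $\|\psi\|_2=1+O(h)$. Thus $u:=\psi-\varphi$ satisfies
\begin{equation}\label{L2}
\|u\|_2\le C\epsilon\Lambda^{1/2}/\gamma .
\end{equation}

\medskip
\noindent\textbf{Step 2, the residual.}
Let $r:=(\cL-\mu)u=(\cL_0-\cL)\varphi+(\mu-\ell)\varphi$. By \eqref{onestep} with $f=\varphi$, \eqref{moment} and Lemma \ref{eig},
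\begin{equation}\label{residual}
\|r\|_\infty\le C\epsilon\|\nabla\varphi\|_\infty+C\epsilon\Lambda^{1/2}\|\varphi\|_\infty\le C\epsilon\Lambda^{(d+2)/4}.
\end{equation}

\medskip
\noindent\textbf{Step 3, the $L^\infty$ bound.}
Let $m=\lceil1/(h\Lambda)\rceil$, so that $1/\Lambda\le mh\le2/\Lambda$. By \eqref{key}, $0\le T\le\sH_h+Ch\,\sH_{\beta h}$. The $m$-th power of the right side is a positive combination of heat kernels at times at least $mh$, with total weight $(1+Ch)^m\le e^{2C}$. So \eqref{sup} gives $T^m(x,y)\le C\Lambda^{d/2}$. Since $T^m$ is Markov,
\[
\|T^mu\|_\infty\le\|T^m(u^2)\|_\infty^{1/2}\le C\Lambda^{d/4}\|u\|_2 .
\]
Put $\nu=1-h\mu$. By \eqref{rough}, $\frac12\le\nu\le1$ and $\nu^m\ge e^{-2mh\mu}\ge e^{-8}$. The definition of $r$ reads $\nu u=Tu+hr$, and iterating it gives
\[
\nu^mu=T^mu+h\sum_{k=0}^{m-1}\nu^{m-1-k}\,T^kr .
\]
As $\|T^kr\|_\infty\le\|r\|_\infty$ and $mh\le2$, we conclude from \eqref{L2} and \eqref{residual} that
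\[
\|u\|_\infty\le C\Lambda^{d/4}\|u\|_2+C\|r\|_\infty\le C\epsilon\Lambda^{(d+2)/4}/\gamma .
\]
Since $u(x_j)=v_i(j)-\varphi(x_j)$, Theorem \ref{thm1} is proved. \qed

\subsection{Completing the proof of Theorem \ref{thm2}}

Now let $\Lambda=\Lambda_K$ and $\gamma=\min(\mathsf\Gamma_K,1)$. For $i<K$ we have $\Lambda_i\le\Lambda$ and $\gamma_i\ge\gamma$; for $i=0$ this uses $\mathsf\Gamma_K\le\lambda_1$. The two inequalities in \eqref{cond} imply
\begin{equation}\label{theta}
n\epsilon^{3d+4}\ge\epsilon^{-d-4}\log n,\qquad\epsilon^{1/2}\Lambda^{d/2+5}/\gamma\le\theta:=2^{d/2+5}\mathcal K_1^{1/2}.
\end{equation}
If $\mathcal K_1$ is small enough, Theorem \ref{thm1} therefore applies to all $i<K$. Its two bounds are at most $C\theta\epsilon^{3/2}$ and $C\theta\epsilon^{1/2}$, and we choose $\mathcal K_1$ so that $C\theta\le1$. Finally, $\varphi_i=\pm\phi_i$ because $\lambda_i$ is simple. \qed

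\section{Proof of Theorem \ref{thm3}}

We keep $\Lambda$, $\gamma$ and $\theta$ as in \eqref{theta}, and decrease $\mathcal K_1$ when needed. Since $\lambda_K\ge c_0$, the hypothesis on $\epsilon$ gives $K\epsilon^{1/2}\le1/K$. We split the series for $\sH_t$ into three parts.

\medskip
\noindent\textbf{Step 1, the term $i=0$.}
The function $\psi_0$ is constant and $\|\psi_0\|_2=1+O(h)$. So $v_0(j)v_0(k)$ differs from $\phi_0^2=1/|M|$ by at most $Ch<\epsilon$.

\medskip
\noindent\textbf{Step 2, the terms $1\le i<K$.}
By \eqref{rough} and \eqref{gromov}, both $\mu_i$ and $\lambda_i$ are at least $c_0/2$. By Lemma \ref{eig}, Theorem \ref{thm1} and \eqref{theta}, both $|\varphi_i|$ and $|v_i(j)|$ are at most $C\Lambda^{d/4}$. Hence
\begin{align*}
\big|e^{-\mu_it}v_i(j)v_i(k)-e^{-\lambda_it}\varphi_i(x_j)\varphi_i(x_k)\big|
&\le Ce^{-c_0t/2}\big(\epsilon\Lambda^{(d+1)/2}/\gamma+t\epsilon^2\Lambda^{d/2+2}\big)\\
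&\le C\theta\epsilon^{1/2}(t+1)e^{-c_0t/2}.
\end{align*}
The sum over $i$ is at most $K^{-1}(t+1)e^{-c_0t/2}$. If the eigenvalues are simple, then $\varphi_i=\pm\phi_i$ and this step is complete.

If eigenvalues repeat, the $\varphi_i$ must be made orthonormal. The $\psi_i$ are orthogonal in $L^2(\rho\,dy)$ and $\rho=1+O(h)$. So by \eqref{L2}, the Gram matrix $\Theta$ of $\varphi_1,\dots,\varphi_{K-1}$ satisfies $\|\Theta-I\|\le CK\epsilon\Lambda^{1/2}/\gamma\le\frac12$. It commutes with $E=\operatorname{diag}(e^{-\lambda_it})_{1\le i<K}$, because different eigenspaces are orthogonal. We may therefore choose the eigenbasis so that
\[
\Phi:=(\phi_1,\dots,\phi_{K-1})^\top=\Theta^{-1/2}(\varphi_1,\dots,\varphi_{K-1})^\top .
\]
Replacing the $\varphi_i$ by the $\phi_i$ changes the sum by $\Phi(x_j)^\top E(\Theta-I)\Phi(x_k)$. Since $|\Phi(x)|^2\le e\,\sH_{1/\Lambda}(x,x)\le C\Lambda^{d/2}$, this is at most $C\theta K\epsilon^{1/2}e^{-c_0t}\le K^{-1}e^{-c_0t}$ in absolute value.

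\medskip
\noindent\textbf{Step 3, the terms $i\ge K$.}
By the Cauchy--Schwarz inequality and \eqref{sup},
\[
\Big|\sum_{i\ge K}e^{-\lambda_it}\phi_i(x)\phi_i(y)\Big|\le e^{-\lambda_Kt/2}\sup_{w\in M}\sH_{t/2}(w,w)\le C_1\big(1+(t/2)^{-d/2}\big)e^{-\lambda_Kt/2}.
\]
The hypothesis on $t$ and \eqref{gromov} give $(t/2)^{-d/2}\le3^{d/2}K$ and $e^{-\lambda_Kt/4}\le K^{-2}$. Also $e^{-\lambda_Kt/4}\le e^{-c_0t/4}$. So the tail is at most $C_1(1+3^{d/2})K^{-1}e^{-c_0t/4}$.

Adding the three steps proves the theorem with $\Omega=2+C_1(1+3^{d/2})$. \qed

\section{Discussion}

For a fixed index $i$ and $\epsilon\asymp(\log n/n)^{1/(3d+4)}$, Theorem \ref{thm1} gives an eigenvalue error of order $(\log n/n)^{2/(3d+4)}$ and a uniform eigenvector error of order $(\log n/n)^{1/(3d+4)}$. The corresponding exponents in \cite{DWW} are $3/(8d+26)$ and $1/(8d+16)$.

These rates are not optimal. The eigenvalue and $L^2$ rates of \cite{CW22} are faster, and so is the $L^\infty$ rate of \cite{CGL} for its different GL. We also do not treat the variant for the unnormalized GL under uniform sampling in \cite[Theorem 4]{DWW}, whose eigenvector error is of order $\epsilon^2$. The loss in the sample size comes from Lemma \ref{cells}, where cells of diameter $\epsilon^3$ are counted to relative accuracy $\epsilon^2$. In return, a single event controls all the eigenpairs, and everything after that lemma holds for any point cloud that admits such a partition.

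\end{document}
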